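\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MKtMP}{\textsc{Maximum $\K$-Free $t$-Matching Problem}}
\newcommand{\JSP}{\textsc{Jump Sum Problem}}

\title{Finding a Maximum Restricted $t$-Matching\\via Rotation of a Shortest Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwamasa, Kobayashi, and Takazawa proved that, for fixed $t$, a largest $t$-matching avoiding given $t$-regular complete partite subgraphs can be computed in polynomial time if these subgraphs are edge-disjoint, or if all degrees are at most $2t-1$. Their proof rests on the algorithm of Kazda, Kolmogorov, and Rol\'inek for the Boolean edge-CSP and on several theorems about jump systems. We give a short proof of both results that uses no outside theorem, not even a matching algorithm. We take a shortest walk in a digraph of local exchanges and perform its exchanges one at a time. Either the walk gets shorter, or it rotates back to its initial position, and then it can be contracted.
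\begin{description}
\item[Keywords] Polynomial algorithm, Restricted $t$-matching, Jump system, Blossom
\end{description}
\end{abstract}

\section{Introduction}

A \emph{$t$-matching} in a graph $G=(V,E)$ is a set of edges that meets every vertex at most $t$ times. Matching theory provides efficient algorithms for finding a largest one. Much less is known when the $t$-matching must also avoid prescribed subgraphs.

\begin{definition}
Let $\K$ be a family of subgraphs of $G$. A set $M\subseteq E$ is \emph{$\K$-free} if every member of $\K$ has an edge outside $M$.
\end{definition}

\paragraph{\underline{\MKtMP}}
The input is a graph $G$ and a list $\K$ of its subgraphs. The task is to compute a $\K$-free $t$-matching with as many edges as possible.

\medskip
The purpose of this paper is to give a simpler proof of the two main theorems of Iwamasa, Kobayashi, and Takazawa~\cite{IKT}. In both, $t$ is a fixed positive integer.

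\begin{theorem}[\cite{IKT}]\label{thm:disjoint}
\MKtMP{} has a polynomial-time algorithm when the members of $\K$ are pairwise edge-disjoint $t$-regular complete partite graphs.
\end{theorem}

\begin{theorem}[\cite{IKT}]\label{thm:degree}
\MKtMP{} has a polynomial-time algorithm when the members of $\K$ are $t$-regular complete partite graphs and no vertex of $G$ has degree above $2t-1$.
\end{theorem}

\subsection{Previous Work on Restricted $t$-Matchings}

For $t=2$, the forbidden graphs above are triangles and squares. Hartvigsen~\cite{Har} solved the problem of excluding all triangles from a $2$-matching. Excluding all cycles of length at most five is NP-hard, by a result of Papadimitriou (see~\cite{CP}). The complexity for length at most four is open; Noguchi and Terao~\cite{NT} recently gave an approximation scheme. Nam~\cite{Nam} solved the square-free problem in graphs whose squares are vertex-disjoint.

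For general $t$, graphs of maximum degree $t+1$ were treated by B\'erczi and V\'egh~\cite{BV} and by Kobayashi and Yin~\cite{KY}. Paluch and Wasylkiewicz~\cite{PW} later gave simpler algorithms under the same degree bound.

To our knowledge, the only earlier proof of Theorems~\ref{thm:disjoint} and~\ref{thm:degree} is that of~\cite{IKT}. It is a short reduction to the following results.
\begin{itemize}
\item The Boolean edge-CSP with even delta-matroid constraints is tractable (Kazda, Kolmogorov, and Rol\'inek~\cite{KKR}). Most of the difficulty lies here. The algorithm grows a forest with time-stamped copies of the constraints, and its analysis uses a class of labeled acyclic digraphs to control shortcuts in walks and blossoms.
\item The degree sequences of $\K$-free $t$-matchings form a jump system (Kobayashi, Szab\'o, and Takazawa~\cite{KST}).
\item Jump systems are closed under splitting, and linear functions can be optimized over them with a membership oracle.
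\end{itemize}

\subsection{Our Contribution}

\subsubsection{Overview of Our Results}

We prove Theorems~\ref{thm:disjoint} and~\ref{thm:degree} without assuming any of these results. We work directly with degree vectors, and ask for one vector from each of several listed jump systems so that the sum is a given vector. Theorem~\ref{thm:sum} solves this problem. It takes the place of the theorem of~\cite{KKR}, which it also implies (Remark~\ref{rem:csp}). What is new is its proof.

Both main theorems then follow from a single statement about edge-disjoint subgraphs (Theorem~\ref{thm:pieces}). In particular, Theorem~\ref{thm:degree} no longer needs the intermediate result of~\cite{IKT} on overlapping forbidden subgraphs.

\subsubsection{Technical Ingredients}

The obstacle to a blossom algorithm in this setting is that two exchanges in the same jump system may be feasible separately but not together. We never try to perform a whole walk at once. We perform only the first exchange of a shortest walk. Then either a shorter walk appears, or the old walk survives in rotated form. If it survives a full turn, it is shortest as seen from each of its positions. This one property suffices to undo a contraction. No search forest, stem, or classification of shortcuts is needed, and the only graph algorithm used is breadth-first search.

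Several ideas are borrowed. Blossom contraction is due to Edmonds~\cite{Edm}, and the use of a shortest walk follows Schrijver's presentation of his algorithm~\cite[Section~24.2]{Sch}. Our contraction, which leaves one bit in each constraint, is adapted from~\cite{KKR}. So is the plan of lifting a solution by walking until the blossom is first met. Lemma~\ref{lem:none} contains the known fact that local optima over a constant-parity jump system are global (see~\cite{Mur}). Lemma~\ref{lem:piece} is a variant of a special case of~\cite{KST}. The idea of replacing each forbidden subgraph by its set of degree vectors, and the edge switch in Claim~\ref{clm:switch}, come from~\cite{IKT}. We prove everything that we use.

\subsection{Further Related Work}

Bipartite graphs admit min-max theorems and algorithms without any disjointness assumption; see Frank~\cite{Fra} and Pap~\cite{Pap}. Kobayashi~\cite{Kob} solved the weighted problem for edge-disjoint triangles. Jump systems were introduced by Bouchet and Cunningham~\cite{BC}, and Seb\H{o}~\cite{Seb} gives a recent account of their role in factor problems.

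\subsection{Organization}

Section~\ref{sec:pre} fixes notation and proves two lemmas on jump systems. Section~\ref{sec:sum} contains the algorithm. Theorems~\ref{thm:disjoint} and~\ref{thm:degree} are deduced in Sections~\ref{sec:disjoint} and~\ref{sec:degree}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic Definitions on Graphs}

Graphs may have parallel edges but no loops. For an edge set $F$, let $d_F$ be its vector of degrees. A \emph{$t$-factor} of a graph $H$ is a set $F\subseteq E(H)$ with $d_F(v)=t$ for all $v\in V(H)$. The subgraph of $G$ induced by $X$ is $G[X]$.

A simple graph is \emph{complete partite} if its vertices can be divided into \emph{color classes} so that two vertices are adjacent exactly when their classes differ. Let $K$ be such a graph, and suppose that it is $t$-regular with $t\ge1$. We use three observations.
\begin{enumerate}
\item[(K1)] Every vertex of $K$ is adjacent to at least one end of every edge. Thus $K$ is connected, and it is a connected component of every $t$-matching containing it.
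\item[(K2)] $|V(K)|\le 2t$, since there are at least two classes and each has $|V(K)|-t$ vertices.
\item[(K3)] If $t\ge2$, deleting an edge $uu'$ leaves $K$ connected. Indeed, take a neighbor $w\neq u'$ of $u$ and a neighbor $w'\ne u$ of $u'$. By (K1), $w$ is adjacent to $u'$ or to $w'$.
\end{enumerate}

\subsection{Jump System}

The \emph{unit vectors} of $\Z^V$ are the vectors $\pm\chi_v$ for $v\in V$, where $\chi_v$ is $1$ at $v$ and $0$ elsewhere. The all-one vector is $\one$. For $B\subseteq V$, we write $a(B)=\sum_{v\in B}a(v)$, and we say that a vector is \emph{on $B$} if it vanishes outside $B$. Distances are measured in the $\ell_1$-norm. A unit vector $s$ is a \emph{step from $a$ to $c$} if $a+s$ is nearer to $c$ than $a$ is, that is, if $\langle s,c-a\rangle>0$.

In this paper, a \emph{jump system} is a nonempty finite set $J\subseteq\Z^V$ with the following property.
\begin{enumerate}
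\item[(EX)] If $a,c\in J$ and $s$ is a step from $a$ to $c$, then $a+s+s'\in J$ for some step $s'$ from $a+s$ to $c$.
\end{enumerate}
In the literature these sets are called \emph{constant-parity} jump systems; we need no others. Note that the second step $s'$ differs from $-s$ and is also a step from $a$ to $c$.

The first lemma tells us what happens when two exchanges cannot be combined.

\begin{lemma}\label{lem:four}
Let $J$ be a jump system and let $p_1,\dots,p_4$ be unit vectors with $a+p_1+p_2\in J$ and $a+p_3+p_4\in J$. Then $J$ contains at least one of
\[
a+p_1+p_2+p_3+p_4,\qquad a+p_1+p_3,\qquad a+p_1+p_4 .
\]
\end{lemma}

\begin{proof}
If $p_1\in\{-p_2,p_3,p_4\}$, one of the three vectors equals $a+p_3+p_4$. Otherwise $p_1$ is a step from $a+p_3+p_4$ to $a+p_1+p_2$, and the second step given by (EX) is $p_2$, $-p_4$, or $-p_3$.
\end{proof}

The second lemma allows us to replace a set of coordinates by one parity bit.

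\begin{lemma}\label{lem:bit}
Let $B\subseteq V$ and $\beta\in\Z$. Let $\pi(a)$ arise from $a\in\Z^V$ by deleting the coordinates in $B$ and adding a new coordinate $\rho$ with value $(a(B)-\beta)\bmod 2\in\{0,1\}$. If $J$ is a jump system, so is $\pi(J)$.
\end{lemma}

\begin{proof}
Let $a,c\in J$ and let $s$ be a step from $\pi(a)$ to $\pi(c)$. Call a vector $u$ a \emph{candidate} if $\pi(u)=\pi(a)+s$ and $u$ is obtained from some member of $J$ by one step to $c$. If $s\ne\pm\chi_\rho$, then $a+s$ is a candidate. If $s=\pm\chi_\rho$, then $a$ and $c$ differ on $B$, and any step on $B$ from $a$ to $c$ yields a candidate.

Take a candidate $u$ nearest to $c$. By (EX), $u+g\in J$ for some step $g$ from $u$ to $c$. If $g$ is not on $B$, or if $u(B)\not\equiv c(B)\pmod 2$, then $\pi(u+g)-\pi(u)$ is a step from $\pi(u)$ to $\pi(c)$, as required. Otherwise $(u+g)(B)\not\equiv c(B)\pmod 2$, so there is a step $g'$ on $B$ from $u+g$ to $c$. But then $u+g+g'$ is a nearer candidate.
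\end{proof}

\section{Sums of Jump Systems}\label{sec:sum}

This section solves the following problem. We first define a digraph of exchanges, then show how to find a blossom in it, and finally show that a blossom can be contracted.

\paragraph{\underline{\JSP}}
The input is a vector $b\in\Z^V$ and jump systems $J_1,\dots,J_m\subseteq\Z^V$, each given as a list. The task is to find $x_i\in J_i$ $(i=1,\dots,m)$ with $\sum_i x_i=b$, or to report that this is impossible.

\medskip
A \emph{selection} is any tuple $x=(x_1,\dots,x_m)$ with $x_i\in J_i$. Its \emph{residual} is $r(x)=b-\sum_ix_i$. It is a \emph{solution} if $r(x)=0$.

\begin{theorem}\label{thm:sum}
Given a selection whose residual is a sum of two unit vectors, we can solve \JSP{} in polynomial time.
\end{theorem}

\subsection{Exchange Digraph}

Fix one of the two unit vectors and call it $q$. A selection $x$ is a \emph{near-solution with token $s$} if $r(x)=s+q$ and $s$ is a unit vector.

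The digraph $\Gamma_x$ has the $2|V|$ unit vectors as its nodes. It has an arc $p\to p'$ with \emph{label} $i$ whenever
\[
x_i+p-p'\in J_i .
\]
Hence $p\to p'$ is an arc if and only if $-p'\to-p$ is. If $x$ has token $s$, a \emph{move} along an arc $s\to s'$ with label $i$ replaces $x_i$ by $x_i+s-s'$. The result is a near-solution with token $s'$.

Let $\lambda(x)$ be the least length of a walk in $\Gamma_x$ from the token $s$ to $-s$ or to $-q$. Thus $\lambda(x)=0$ exactly when $x$ is a solution, and $\lambda(x)<2|V|$ unless $\lambda(x)=\infty$.

\begin{lemma}\label{lem:none}
If $\lambda(x)=\infty$, there is no solution.
\end{lemma}

\begin{proof}
Let $R$ be the set of nodes reachable from the token $s$, so that $-s,-q\notin R$. It cannot contain both $p$ and $-p$, since a walk from $s$ to $-p$ reverses to a walk from $p$ to $-s$. Hence $w=\sum_{p\in R}p$ has entries in $\{0,\pm1\}$, and $\langle w,p\rangle=1$ for $p\in R$.

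We show that $x_i$ maximizes $\langle w,\cdot\rangle$ over $J_i$. Suppose not, and let $c$ be a maximizer nearest to $x_i$. Since $\langle w,c-x_i\rangle>0$, some $p\in R$ is a step from $x_i$ to $c$. By (EX), there is an arc $p\to p'$ such that $-p'$ is a step from $x_i$ to $c$. So $p'\in R$, and $p'$ is a step from $c$ to $x_i$. Now (EX) gives a vector $c+p'+p''\in J_i$ nearer to $x_i$. It is again a maximizer, because $\langle w,p'+p''\rangle\ge1-1=0$. This is a contradiction.

Therefore every selection $y$ satisfies $\langle w,r(y)\rangle\ge\langle w,s\rangle+\langle w,q\rangle\ge1$.
\end{proof}

\subsection{Rotation}

\begin{definition}
A \emph{blossom} of length $k\ge1$ is a sequence $(x^j)_{j\in\Z}$ of near-solutions with period $2k$, whose tokens $s_j$ satisfy the following for every $j$:
\begin{enumerate}
\item[(B1)] $x^{j+1}$ arises from $x^j$ by a move along $s_j\to s_{j+1}$;
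\item[(B2)] $s_j\to s_{j+1}\to\dots\to s_{j+k}$ is a walk in $\Gamma_{x^j}$, and $s_{j+k}=-s_j$;
\item[(B3)] $\lambda(x^j)=k$.
\end{enumerate}
\end{definition}

For example, in ordinary perfect matching we have $b=\one$ and one set $\{0,\chi_u+\chi_v\}$ for each edge $uv$. Take a triangle $uvw$ in which $u$ is exposed and $vw$ is matched. The token travels around it twice, as $\chi_u,-\chi_v,\chi_w,-\chi_u,\chi_v,-\chi_w$.

\begin{lemma}\label{lem:rotate}
Given a near-solution $x$ with $\lambda(x)<\infty$, we can find a solution or a blossom in polynomial time.
\end{lemma}

\begin{proof}
Let $k=\lambda(x)\ge1$, and let $s_0\to s_1\to\dots\to s_k$ be a walk attaining it, with fixed labels on its arcs. Let $i$ be the first label, and let $x'$ result from the move along the first arc. We claim that $\lambda(x')<k$, or else $s_k=-s_0$ and
\begin{equation}\label{eq:rot}
s_1\to\dots\to s_k\to-s_1
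\end{equation}
is a walk in $\Gamma_{x'}$, in which the old arcs keep their labels and the last arc has label $i$.

Suppose first that some arc $s_{j-1}\to s_j$ with $j\ge2$ is missing from $\Gamma_{x'}$ with its label, and take the least such $j$. This label must be $i$. So $x_i+s_0-s_1$ and $x_i+s_{j-1}-s_j$ lie in $J_i$, while the two exchanges cannot be combined. By Lemma~\ref{lem:four}, $J_i$ contains $x_i+s_0-s_j$ or $x_i+s_0+s_{j-1}$. The former would give an arc $s_0\to s_j$ in $\Gamma_x$, shortening the walk. The latter equals $x'_i+s_{j-1}+s_1$. Thus $s_1\to\dots\to s_{j-1}\to-s_1$ is a walk in $\Gamma_{x'}$, and $\lambda(x')\le j-1<k$.

Suppose next that all these arcs survive. If $s_k=-q$, then $\lambda(x')<k$. Otherwise $s_k=-s_0$, and $x'_i+s_k+s_1=x_i\in J_i$ supplies the last arc of~\eqref{eq:rot}. The claim follows.

If $\lambda(x')<k$, we start afresh from $x'$; this happens fewer than $2|V|$ times. Otherwise~\eqref{eq:rot} attains $\lambda(x')=k$, and we repeat the move with this walk. Suppose that $2k$ successive moves leave $\lambda$ unchanged. The $(j+k)$th move has the same label as the $j$th and adds the opposite vector, so we are back at $x$ with the original walk. The near-solutions visited form a blossom.
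\end{proof}

\subsection{Contraction}

Fix a blossom, and let $B\subseteq V$ be the set of coordinates in which some $s_j$ is nonzero. By (B2), the unit vectors on $B$ are exactly the $s_j$. By (B3), no $s_j$ equals $-q$, so $q$ is not on $B$. By (B1), every difference $x^j_i-x^0_i$ is on $B$.

Let $\pi_i$ be the map of Lemma~\ref{lem:bit} with $\beta=x^0_i(B)$. The \emph{contracted instance} has the coordinates $(V\setminus B)\cup\{\rho\}$ and the jump systems $\pi_i(J_i)$. Its target equals $b$ on $V\setminus B$ and $1$ at $\rho$. The selection $(\pi_i(x_i^0))_i$ has residual $\chi_\rho+q$, so the contracted instance again meets the hypothesis of Theorem~\ref{thm:sum}.

\begin{lemma}\label{lem:lift}
Given a selection $y$ of the original instance whose residual is on $B$, we can compute solutions of both instances in polynomial time.
\end{lemma}

\begin{proof}
We first use $y$ as a guide to bring $q$ next to $B$ without disturbing the blossom.

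\begin{claim}\label{clm:approach}
We can find a selection $z$ with residual $s_0+h$, where $h$ is a unit vector not on $B$, such that
\begin{enumerate}
\item[\rm(a)] for every $i$, the vectors $z_i$ and $x^0_i$ agree on $B$, and for every $\tau$ on $B$ we have $z_i+\tau\in J_i$ if and only if $x^0_i+\tau\in J_i$;
\item[\rm(b)] $z_i+h+g\in J_i$ for some $i$ and some unit vector $g$ on $B$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:approach}]
Start with $z=x^0$ and $h=q$, which satisfy (a). Suppose that (b) fails. Outside $B$, the vector $\sum_i(y_i-z_i)=r(z)-r(y)$ agrees with $h$. Hence $h$ is a step from $z_i$ to $y_i$ for some $i$. We have
\begin{equation}\label{eq:far}
z_i+h+\tau\notin J_i\quad\text{for every $\tau$ on $B$},
\end{equation}
since otherwise (EX), applied from $z_i$ to this vector with the step $h$, would give (b). By (EX), some $z_i'=z_i+h-h'\in J_i$ is nearer to $y_i$ than $z_i$ is. Here $h'\ne h$, and $h'$ is not on $B$ by~\eqref{eq:far}. Replace $z_i$ by $z'_i$ and $h$ by $h'$.

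To see that (a) is preserved, let $\tau$ be on $B$. If $z_i+\tau\in J_i$, apply (EX) from this vector to $z_i'$ with the step $h$. If $z'_i+\tau\in J_i$, apply it from this vector to $z_i$ with the step $h'$. In both cases the first step leads to $z_i+h+\tau$, so by~\eqref{eq:far} the second step is not on $B$. It is therefore $-h'$ in the first case and $-h$ in the second. This gives $z'_i+\tau\in J_i$ and $z_i+\tau\in J_i$, respectively.

No $z_i$ takes the same value twice, so (b) holds after at most $\sum_i|J_i|$ replacements.
\end{proof}

Fix $i$ and $g$ as in (b). Replacing $z_i$ by $z_i+h+g$ gives a selection whose residual is on $B$. Exactly one of its components differs from that of $x^0$ in the parity of its sum over $B$. Its image is thus a solution of the contracted instance.

For the original instance, we rotate the blossom until its token can absorb $h$. By (a), the componentwise sum $z^j=z+(x^j-x^0)$ is a selection, and its residual is $s_j+h$. Write $a_j=z^j_i$. If $a_j+h+s_j\in J_i$, then substituting this vector for $a_j$ turns $z^j$ into a solution. So the next claim completes the proof.

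\begin{claim}\label{clm:absorb}
We have $a_j+h+s_j\in J_i$ for some $j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:absorb}]
Choose integers $j\le\ell$ with $a_j+h+s_\ell\in J_i$ and $\ell-j$ minimum. Such a pair exists by (b). Suppose that $\ell>j$. By minimality,
\[
a_j+h+s_j\notin J_i\qquad\text{and}\qquad a_{j+1}+h+s_\ell\notin J_i .
\]
In particular $a_{j+1}\ne a_j$, so $a_{j+1}=a_j+s_j-s_{j+1}$ by (B1). Apply Lemma~\ref{lem:four} at $a_j$ to the pairs $\{h,s_\ell\}$ and $\{s_j,-s_{j+1}\}$, once with $p_1=h$ and once with $p_1=s_j$. Each time, two of the three outcomes are excluded above. Hence $J_i$ contains both
\[
a_j+h-s_{j+1}=a_{j+1}+h+s_{j+k}
\qquad\text{and}\qquad
a_j+s_j+s_\ell=a_{j+1}+s_\ell+s_{j+1}.
\]
The first vector shows that the pair $(j+1,j+k)$ was eligible, so $\ell-j\le k-1$. By (a), the second shows that $s_\ell\to-s_{j+1}$ is an arc of $\Gamma_{x^{j+1}}$. Together with (B2), this gives a walk $s_{j+1}\to\dots\to s_\ell\to-s_{j+1}$ of length $\ell-j<k$ in $\Gamma_{x^{j+1}}$, contrary to (B3).
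\end{proof}

Trying the $2k$ values of $j$ in one period, we obtain a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
If $\lambda=\infty$ for the given selection, there is no solution by Lemma~\ref{lem:none}. Otherwise Lemma~\ref{lem:rotate} gives a solution or a blossom. In the latter case, solve the contracted instance recursively. If it has no solution, neither has the original instance, by Lemma~\ref{lem:lift}. If it has one, choose a preimage $y_i\in J_i$ of each component. Then $r(y)$ is on $B$, and Lemma~\ref{lem:lift} yields a solution.

Contraction does not lengthen the lists, and it decreases the number of coordinates if $|B|\ge2$. If $|B|=1$, then $s_1=-s_0$ by (B2) and (B3), so two members of some $J_i$ differ by $2$ in the contracted coordinate. This coordinate must be an original one, since new coordinates take only the values $0$ and $1$. Hence there are at most $2|V|$ contractions in all.
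\end{proof}

\begin{remark}\label{rem:csp}
Theorem~\ref{thm:sum} also solves the Boolean edge-CSP with even delta-matroid constraints. Regard the constraints as jump systems whose coordinates are the variables. Negate each variable in one of its two constraints, and let $b=0$. Take any selection, and let $\sigma$ be the norm of its residual. If $\sigma$ is odd, there is no solution. Otherwise, add $\sigma$ copies of the jump system of all unit vectors, so that the selection extends to a solution. Then remove the copies two at a time, using Theorem~\ref{thm:sum}. If the original instance is solvable, so is every intermediate one.
\end{remark}

\section{Edge-Disjoint Forbidden Subgraphs}\label{sec:disjoint}

We now return to $t$-matchings. We prove Theorem~\ref{thm:disjoint} in a slightly more general form, which will also serve in Section~\ref{sec:degree}. For a graph $H$, let $J(H)$ be the set of degree vectors of those $t$-matchings of $H$ that are not $t$-factors.

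\begin{lemma}\label{lem:piece}
If $H$ has a spanning $t$-regular complete partite subgraph $K$, then $J(H)$ is a jump system.
\end{lemma}

\begin{proof}
Let $F$ and $N$ be $t$-matchings of $H$ that are not $t$-factors, and let $s$ be a step from $d_F$ to $d_N$. At each vertex $v$, pair as many edges of $F\setminus N$ as possible with edges of $N\setminus F$. This leaves $|d_N(v)-d_F(v)|$ unpaired edge ends at $v$, all from the set with the larger degree. Start from an unpaired end at the vertex of $s$, and follow the pairs until another unpaired end is reached. Switching $F$ along this trail gives a $t$-matching with degree vector $d_F+s+s'$, where $s'$ is a step from $d_F+s$ to $d_N$.

We are done unless $d_F+s+s'=t\one$. In that case $d_F+s=t\one-\chi_v$ for a vertex $v$ with $d_N(v)=t$. It now suffices to find a vertex $u$ with $d_N(u)<t$ and $t\one-\chi_v-\chi_u\in J(H)$.

If some vertex $u$ with $d_N(u)<t$ is adjacent to $v$ in $K$, delete $uv$ from $K$. Otherwise all such vertices lie in the color class $C$ of $v$; let $u$ be one of them. Then fewer than $t|C|$ edges of $N$ leave $C$, while exactly $t|C|$ edges of $K$ do. Outside $C$, both $N$ and $K$ have all degrees equal to $t$. So some edge $ww'\in N\setminus E(K)$ has both ends outside $C$. Add it to $K$, and delete the edges $vw$ and $uw'$ of $K$.
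\end{proof}

\begin{theorem}\label{thm:pieces}
Fix $t$. Let $H_1,\dots,H_n$ be pairwise edge-disjoint subgraphs of $G$, each with at most $2t^2$ edges and with a spanning $t$-regular complete partite subgraph. Then we can find in polynomial time a largest $t$-matching of $G$ that contains no $t$-factor of any $H_i$.
\end{theorem}

\begin{proof}
Call such $t$-matchings \emph{feasible}. Subsets of feasible sets are feasible. Starting from $M=\emptyset$, it therefore suffices to find a feasible set of size $|M|+1$ whenever there is one. Put $\sigma=t|V|-2|M|$. If $\sigma<2$, then $M$ is optimal. Otherwise consider \JSP{} with $b=t\one$ and the following jump systems in $\Z^V$:
\begin{itemize}
\item $J(H_i)$ for each $i$, padded with zeros and listed by enumerating the subsets of $E(H_i)$;
\item $\{0,\chi_u+\chi_v\}$ for each edge $uv$ that lies in no $H_i$;
\item $\sigma-2$ copies of $\{\chi_v\colon v\in V\}$.
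\end{itemize}
The first two kinds describe the degree vector of an edge set, and the third accounts for its unused capacity. By edge-disjointness, a solution yields a feasible set with degree sum $t|V|-(\sigma-2)$, that is, with $|M|+1$ edges. Conversely, every such set yields a solution. Finally, $M$ together with $\sigma-2$ of its $\sigma$ units of unused capacity gives a selection whose residual is a sum of two unit vectors. So Theorem~\ref{thm:sum} applies.
\end{proof}

Theorem~\ref{thm:disjoint} is the case where $H_1,\dots,H_n$ are the members of $\K$. Indeed, each member has at most $t^2$ edges by (K2), and its only $t$-factor is its whole edge set.

\section{Degree Bounded Graphs}\label{sec:degree}

Under the degree bound, some forbidden subgraphs can be removed from a $t$-matching by a local change. We show that the others fit Theorem~\ref{thm:pieces}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
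Call $K\in\K$ \emph{loose} if some $K^*\in\K$ has a vertex in $V(K)$ and a vertex outside $V(K)$, and \emph{tight} otherwise. The vertex sets of two tight members are equal or disjoint. Let $\mathcal X$ consist of those vertex sets $X$ of tight members for which every $t$-factor of $G[X]$ is the edge set of a member of $\K$. By (K2) and the degree bound, $G[V(K)]$ has fewer than $2t^2$ edges for each $K\in\K$. Hence $\mathcal X$ can be computed by enumeration.

Apply Theorem~\ref{thm:pieces} to the graphs $G[X]$ with $X\in\mathcal X$, and let $M$ be the result. Every $\K$-free $t$-matching is feasible for this problem. So it remains to make $M$ $\K$-free without changing its size.

Suppose that $M$ contains a tight member $K$, and put $X=V(K)$. Then $X\notin\mathcal X$, so $G[X]$ has a $t$-factor $F$ that is not the edge set of a member of $\K$. Replace the component $K$ of $M$ by $F$. By (K1), any member newly contained in $M$ has a proper subset of $X$ as its vertex set, and so is loose. Doing this for each tight member in $M$, we are left with loose members only. Repeated use of the following claim removes them.

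\begin{claim}\label{clm:switch}
If a $t$-matching $M$ contains a loose member $K$, we can find a $t$-matching $M'$ of the same size that contains neither $K$ nor any member not contained in $M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:switch}]
Take $K^*\in\K$ that meets $V(K)$ and has a vertex $v\notin V(K)$. By the degree bound, any two sets of $t$ edges at one vertex intersect. So $K$ and $K^*$ share an edge $e=uu'$. As $K^*$ has at least three vertices, $t\ge2$.

If $d_M(v)<t$, then by (K1) we may assume that $uv\in E(K^*)$, and we put $M'=M-e+uv$. If $d_M(v)=t$, then $M$ and $K^*$ share an edge $vv'$, and $v'\notin V(K)$ because $K$ is a component of $M$. In $K^*$, the vertices $u,u'$ lie in different classes, and so do $v,v'$. After swapping $u$ and $u'$ if necessary, $K^*$ therefore has edges $uv$ and $u'v'$. We put $M'=M-e-vv'+uv+u'v'$. In both cases $M'$ is a $t$-matching of size $|M|$ that avoids $e$.

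Suppose that a member $K'$ is contained in $M'$ but not in $M$. Then $K'$ is a component of $M'$ and uses a new edge, so it meets $V(K)$. By (K3), it contains $K-e$, and hence also the edge $uv$. But $u'$ is adjacent to neither $u$ nor $v$ in $M'$. This contradicts (K1) for $K'$.
\end{proof}

Each replacement takes polynomial time, and there are at most $2|\K|$ of them.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BV} K.~B\'erczi and L.~A. V\'egh. Restricted $b$-matchings in degree-bounded graphs. In \emph{Proc.\ IPCO 2010}, LNCS 6080, pages 43--56, 2010.

\bibitem{BC} A.~Bouchet and W.~H. Cunningham. Delta-matroids, jump systems, and bisubmodular polyhedra. \emph{SIAM J. Discrete Math.}, 8:17--32, 1995.

\bibitem{CP} G.~Cornu\'ejols and W.~Pulleyblank. A matching problem with side conditions. \emph{Discrete Math.}, 29:135--159, 1980.

\bibitem{Edm} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.}, 17:449--467, 1965.

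\bibitem{Fra} A.~Frank. Restricted $t$-matchings in bipartite graphs. \emph{Discrete Appl. Math.}, 131:337--346, 2003.

\bibitem{Har} D.~Hartvigsen. \emph{Extensions of Matching Theory}. PhD thesis, Carnegie Mellon University, 1984.

\bibitem{IKT} Y.~Iwamasa, Y.~Kobayashi, and K.~Takazawa. Finding a maximum restricted $t$-matching via Boolean edge-CSP. In \emph{Proc.\ ESA 2024}, LIPIcs 308, pages 75:1--75:15, 2024. arXiv:2310.20245.

\bibitem{KKR} A.~Kazda, V.~Kolmogorov, and M.~Rol\'inek. Even delta-matroids and the complexity of planar Boolean CSPs. \emph{ACM Trans. Algorithms}, 15(2), Article 22, 2019. arXiv:1602.03124.

\bibitem{Kob} Y.~Kobayashi. Weighted triangle-free 2-matching problem with edge-disjoint forbidden triangles. \emph{Math. Program.}, 192:675--702, 2022.

\bibitem{KST} Y.~Kobayashi, J.~Szab\'o, and K.~Takazawa. A proof of Cunningham's conjecture on restricted subgraphs and jump systems. \emph{J. Combin. Theory Ser.~B}, 102:948--966, 2012.

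\bibitem{KY} Y.~Kobayashi and X.~Yin. An algorithm for finding a maximum $t$-matching excluding complete partite subgraphs. \emph{Discrete Optim.}, 9:98--108, 2012.

\bibitem{Mur} K.~Murota. M-convex functions on jump systems: A general framework for minsquare graph factor problem. \emph{SIAM J. Discrete Math.}, 20:213--226, 2006.

\bibitem{Nam} Y.~Nam. \emph{Matching Theory: Subgraphs with Degree Constraints and Other Properties}. PhD thesis, University of British Columbia, 1994.

\bibitem{NT} T.~Noguchi and T.~Terao. A simple PTAS for square-free 2-matching. arXiv:2612.02081, 2026.

\bibitem{PW} K.~Paluch and M.~Wasylkiewicz. Clique-free $t$-matchings in degree-bounded graphs. arXiv:2405.00429, 2024.

\bibitem{Pap} G.~Pap. Combinatorial algorithms for matchings, even factors and square-free 2-factors. \emph{Math. Program.}, 110:57--69, 2007.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

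\bibitem{Seb} A.~Seb\H{o}. Matchings: Source, goal and faithful companion. arXiv:2602.03966, 2026.

\end{thebibliography}

\end{document}
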